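\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Tors}{Tors}

\newtheorem*{mtheorem1}{Main Theorem 1}
\newtheorem*{mtheorem2}{Main Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Curve classes on BdF threefolds]{Curve classes on isotrivial fibrations and the integral Hodge conjecture for Bagnera--de Franchis threefolds}
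\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the algebraic curve classes on a fibre bundle with finite cyclic monodromy over a very general elliptic curve. The fibre is an arbitrary smooth projective variety, and we obtain an exact formula for the defect of the integral Hodge conjecture for curves.

We then decide the integral Hodge conjecture for the very general free quotient of an Abelian threefold by a cyclic group, leaving out only one explicit series of families. For irregularity one the answer depends only on the order of the canonical bundle. For irregularity two it depends also on the polarization of the Albanese surface.
\end{abstract}
\maketitle

\section*{Introduction}

This paper belongs to a line of work which asks where, in the classification of complex projective threefolds, the integral Hodge conjecture stops being true. For a smooth projective variety $X$, let $\Alg(X)\subset H_2(X,\ZZ)$ be the subgroup generated by the classes of curves, and let $Z(X)$ be the group of integral Hodge classes in $H_2(X,\ZZ)$ modulo $\Alg(X)$. For a threefold, the conjecture says that $Z(X)=0$.

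Koll\'ar \cite{Kol} showed that this fails for certain hypersurfaces of large degree. It holds for uniruled and for Calabi--Yau threefolds (Voisin \cite{Voi}), for Abelian threefolds (Grabowski \cite{Gra}), and for all threefolds of Kodaira dimension zero with $p_g>0$ (Totaro \cite{Tot}). On the other hand, Benoist and Ottem \cite{BO} proved that it fails for the product of an Enriques surface and a very general elliptic curve. Colliot-Th\'el\`ene \cite{CT} extended their result to other products, using a method of Gabber.

These results leave open the following problem: \emph{which threefolds whose canonical bundle is torsion, but not trivial, satisfy the integral Hodge conjecture, and what is $Z(X)$ for the others?}

Such a threefold is a fibre bundle with finite monodromy over its Albanese variety. In the first part of the paper we therefore pass from products to bundles, allowing any fibre.

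Let $F$ be a smooth connected projective variety and let $g$ be an automorphism of $F$ of finite order. For $\tau$ in the upper half plane we set
\begin{equation}\label{cyclic}
X_\tau:=(\CC\times F)/\ZZ^2,\qquad (z,x)\sim(z+1,x)\sim(z+\tau,gx).
\end{equation}
We call the images of the lines $\CC\times\{x\}$ the \emph{horizontal curves}. Topologically $X_\tau=S^1\times M$, where $M$ is the mapping torus of $g$.

\begin{mtheorem1}
For $\tau$ outside a countable set, $\Alg(X_\tau)$ is generated by the horizontal curves and by the curves contained in a fibre $F$. If $i\colon F\to M$ is the inclusion, then
$$Z(X_\tau)\cong \Tors\big(H_2(M,\ZZ)/i_*\Alg(F)\big)\ \oplus\ \Tors H_1(F/\langle g\rangle,\ZZ).$$
\end{mtheorem1}

For $g=\mathrm{id}$ we recover the examples of \cite{BO}, which come from torsion in $H_1(F,\ZZ)$. For $g\neq \mathrm{id}$ there is a second source of non algebraic classes, namely the action of $g$ on the transcendental lattice of $F$. It yields for instance a threefold with $2K=0$ and torsion free cohomology for which $Z(X)=(\ZZ/2)^{11}$.

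In the second part we treat the following class of threefolds (the name is taken from \cite{BCF}).

\begin{definition}
A \emph{Bagnera--de Franchis (BdF) threefold} is a quotient $X=A/G$ of an Abelian threefold by a nontrivial cyclic group which acts freely and contains no nontrivial translation.
\end{definition}

The irregularity $q$ of $X$ is $1$ or $2$. We denote by $I$ the order of $K_X$ and by $\alpha\colon X\to B$ the Albanese map, with fibre $F$. The monodromy of $\alpha$ need not be cyclic.

If $q=2$, we fix a primitive polarization $\omega\in H^2(B,\ZZ)$, of type $(1,d)$. If moreover $I$ is $3$ or $4$, and $p$ is the prime dividing $I$, then the group of coinvariants $H_1(F,\ZZ)_G$ has order $p$. Hence $\pi_1(X)$ induces a central extension of $\pi_1(B)$ by $\FF_p$. Its class $\ep\in H^2(B,\FF_p)$ is well defined up to sign.

A \emph{family} of BdF threefolds is obtained by fixing the real affine action of $\pi_1(X)$ on the universal cover (and, for $q=2$, the class $\omega$) and deforming the complex structure. \emph{Very general} means outside a countable union of proper closed analytic subsets of the base of the family.

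\begin{mtheorem2}
Let $X$ be a very general member of a family of BdF threefolds.
\begin{enumerate}
\item If $I=1$, or if $I$ has two distinct prime factors, then $Z(X)=0$.
\item If $q=1$ and $I>1$ is a power of a prime $p$, then $Z(X)\neq0$. If the fibre $F$ is an Abelian surface, of Picard number $\rho$, then
$$Z(X)\cong(\ZZ/p)^{(6-\rho)/\varphi(I)},$$
where $\varphi$ is the Euler function. These groups are listed in Table \ref{table}.
\item If $q=2$ and $I=2$, then $Z(X)\neq 0$.
\item Let $q=2$ and $I\in\{3,4\}$, and exclude the case where $I=4$, $\ep\equiv\omega \pmod 2$ and $d\equiv 4\pmod 8$. Then $Z(X)=0$ if and only if
\begin{itemize}
\item $\ep\cup\omega\neq0$ in $H^4(B,\FF_p)$, or
\item $\ep\equiv\pm\omega\pmod p$ and $p^2\nmid d$.
\end{itemize}
\end{enumerate}
\end{mtheorem2}

This does not solve the above problem in full. We do not decide the case excluded in (4), we do not treat special members of the families, and the remaining threefolds with torsion canonical bundle are covered only when they have the form (\ref{cyclic}).

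The idea of degenerating an elliptic curve to a nodal cubic in order to show that a class is not algebraic is due to Benoist and Ottem; see also \cite{CT}. In Section \ref{deg} we adapt it to bundles. For a bundle, different choices of the vanishing cycle give different restrictions. We combine these restrictions and then construct curves in the classes which survive.

\section{Curve classes and their specializations}

We collect here the known facts which we need. All varieties are complex, and homology has integral coefficients unless otherwise stated. The group $\Alg(Y)$ makes sense for any projective variety $Y$, and we set
$$Q(Y):=H_2(Y)/\Alg(Y).$$
If $Y$ is smooth, a class in $H_2(Y)$ is a Hodge class if and only if a nonzero multiple of it is algebraic, by the hard Lefschetz theorem and the Lefschetz $(1,1)$ theorem. Hence
\begin{equation}\label{tors}
Z(Y)=\Tors Q(Y).
\end{equation}

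\begin{theorem}[Totaro \cite{Tot}]\label{totaro}
If $Y$ is a smooth projective threefold with trivial canonical bundle, then $Z(Y)=0$.
\end{theorem}

\begin{remark}\label{spec}
Let $\mathcal Y\to D$ be a projective morphism from a complex space to a connected manifold. The relative Hilbert space has countably many irreducible components, and each of them is proper over $D$. So, for very general $s\in D$, each curve in $Y_s$ belongs to a component which maps onto $D$. Its class in $H_2(\mathcal Y)$ is then represented by a $1$-cycle on every fibre. In particular, if the family is smooth and $D$ is contractible, a class which is algebraic on a very general fibre is algebraic on all fibres.
\end{remark}

For a homeomorphism $g$ of $F$, the mapping torus is $M=(\RR\times F)/\ZZ$, where $(s,x)\sim(s+1,gx)$. Denoting invariants and coinvariants by an upper and a lower index, we have the Wang sequence
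\begin{equation}\label{wang}
0\longrightarrow H_2(F)_g\xrightarrow{\ i_*\ } H_2(M)\xrightarrow{\ \partial\ } H_1(F)^g\longrightarrow0.
\end{equation}

\begin{lemma}\label{transc}
Let $F$ be a projective K3 or Abelian surface, and let $g$ be an automorphism of finite order which multiplies the holomorphic $2$-form by a root of unity of order $I>1$. If $I$ is a power of a prime $p$, then $Q(F)_g\cong(\ZZ/p)^{(b_2-\rho)/\varphi(I)}$. Otherwise $Q(F)_g=0$.
\end{lemma}

\begin{proof}
The group $Q(F)$ is free of rank $b_2-\rho$ and is dual to the transcendental lattice. The latter is an irreducible rational Hodge structure, so it is annihilated by the $I$-th cyclotomic polynomial in $g$. Thus $Q(F)$ is a projective $\ZZ[\zeta_I]$-module of rank $(b_2-\rho)/\varphi(I)$. Finally, $\ZZ[\zeta_I]/(1-\zeta_I)$ is $\ZZ/p$ in the first case and $0$ in the second.
\end{proof}

\section{Degeneration of the base}\label{deg}

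Let $h,g$ be commuting automorphisms of finite order of a smooth connected projective variety $F$. We consider
\begin{equation}\label{bundle}
X_\tau:=(\CC\times F)/\ZZ^2,\qquad (z,x)\sim(z+1,hx)\sim(z+\tau,gx).
\end{equation}
Let $F':=F/\langle h\rangle$, let $M$ be the mapping torus of $g$ acting on $F'$, and let $i\colon F'\to M$ be the inclusion. Collapsing the real direction gives a continuous map
$$r\colon X_\tau\to M,\qquad (a+b\tau,x)\mapsto(b,\bar x)\qquad(a,b\in\RR).$$

\begin{proposition}\label{key}
For $\tau$ outside a countable set, $r_*\Alg(X_\tau)\subset i_*\Alg(F')$.
\end{proposition}

\begin{proof}
Put $w=e^{2\pi\sqrt{-1}\,\tau}$ and
$$Y_w:=(\CC^*\times F')/\ZZ,\qquad(y,x)\sim(wy,gx).$$
The map $r$ factors through the finite morphism $X_\tau\to Y_w$ induced by the exponential. So it suffices to consider curves in $Y_w$.

Let $\mathcal B\to\Delta$ be the Tate curve over the unit disc. Its fibre over $w\ne0$ is $\CC^*/w^{\ZZ}$, and its central fibre is a nodal cubic. We have $\pi_1(\mathcal B)=\ZZ$. The fibres of the universal cover $\tilde{\mathcal B}\to\Delta$ are $\CC^*$ for $w\neq0$, and an infinite chain of copies of $\PP^1$ for $w=0$. The family
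$$\mathcal Y:=(\tilde{\mathcal B}\times F')/\ZZ\longrightarrow\Delta$$
has fibres $Y_w$ for $w\neq 0$, and it is projective because $g$ has finite order.

Choose a continuous $\ZZ$-equivariant map $\beta\colon\tilde{\mathcal B}\to\RR$. It induces a map $R\colon\mathcal Y\to M$. Any two equivariant maps to $\RR$ are joined by a linear homotopy, so the restriction of $R$ to $Y_w$ is homotopic to the map induced by $r$.

By Remark \ref{spec}, for $w$ outside a countable set, each curve in $Y_w$ is homologous in $\mathcal Y$ to a sum of curves in $Y_0$. Now $Y_0$ is obtained from $\PP^1\times F'$ by glueing two disjoint copies of $F'$. Hence each irreducible curve in $Y_0$ is the birational image of a curve $C\subset\PP^1\times F'$. The composition $\PP^1\times F'\to M$ is $(y,x)\mapsto(\beta(y),x)$, which is homotopic to $i\circ \mathrm{pr}_2$. It sends $[C]$ to $i_*\mathrm{pr}_{2*}[C]\in i_*\Alg(F')$.
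\end{proof}

\begin{remark}\label{anydelta}
Any primitive vector $\delta$ of the lattice $\ZZ+\ZZ\tau$ is the first member of a positive basis. So the proposition also applies, for $\tau$ outside a countable set, to the map which collapses the real direction $\RR\delta$.
\end{remark}

\begin{lemma}\label{gysin}
Assume that the group $\langle h\rangle$, of order $n$, acts freely on $F$. Then $r$ is a principal circle bundle with torsion Euler class. The map $r_*\colon H_2(X_\tau)\to H_2(M)$ is surjective, and its kernel is generated by the inverse images of loops generating $H_1(M)$.
\end{lemma}

\begin{proof}
The circle $\RR/n\ZZ$ acts freely on $X_\tau$ by real translations, with quotient $M$. The structure group reduces to $\ZZ/n$, so the Euler class is torsion. Therefore the last map in the Gysin sequence
$$H_1(M)\to H_2(X_\tau)\to H_2(M)\to H_0(M)=\ZZ$$
is zero.
\end{proof}

\section{Fibrations with cyclic monodromy}

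In this section $h=\mathrm{id}$, so that $X=X_\tau=S^1\times M$ and
\begin{equation}\label{kunneth}
H_2(X)=H_2(M)\oplus H_1(M).
\end{equation}
For $x\in F$ the image of $\RR\times\{x\}$ is a loop $\ell_x$ in $M$, and the horizontal curve through $x$ is $S^1\times\ell_x$.

\begin{lemma}\label{armstrong}
The natural map $H_1(M)\to H_1(F/\langle g\rangle)$ is surjective, and its kernel is generated by the classes of the loops $\ell_x$.
\end{lemma}

\begin{proof}
The group $\pi_1(M)$ acts diagonally on $\RR\times\tilde F$, where $\tilde F$ is the universal cover. Its image in the automorphism group of $\tilde F$ acts properly discontinuously, with quotient $F/\langle g\rangle$. By Armstrong's theorem \cite{Arm}, $\pi_1(F/\langle g\rangle)$ is the quotient of $\pi_1(M)$ by the subgroup generated by the elements having a fixed point on $\tilde F$. An element fixes $\tilde x$ exactly when it preserves the line $\RR\times\{\tilde x\}$, and the stabilizer of this line is generated by a conjugate of $\ell_x$.
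\end{proof}

\begin{theorem}\label{cyc}
For $\tau$ outside a countable set we have, in the decomposition (\ref{kunneth}),
$$\Alg(X)=i_*\Alg(F)\oplus\ker\big(H_1(M)\to H_1(F/\langle g\rangle)\big).$$
\end{theorem}

\begin{proof}
By Lemma \ref{armstrong}, the right hand side is generated by the curves in a fibre and by the horizontal curves.

Conversely, let $(z_2,z_1)$ be algebraic. Proposition \ref{key} gives $z_2\in i_*\Alg(F)$. Now collapse the direction $\delta=\tau$ instead, as in Remark \ref{anydelta}. Up to the orientation of the circle, the resulting map is
$$S^1\times M\longrightarrow S^1\times F/\langle g\rangle.$$
The image of $(z_2,z_1)$ must come from $H_2(F/\langle g\rangle)$. Hence $z_1$ maps to zero in $H_1(F/\langle g\rangle)$.
\end{proof}

Using (\ref{tors}) and (\ref{wang}) we obtain:

\begin{corollary}\label{cases}
Let $\tau$ be as in Theorem \ref{cyc}.
\begin{enumerate}
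\item If $H_1(F)^g$ is torsion free, then $Z(X)\cong\Tors (Q(F)_g)\oplus\Tors H_1(F/\langle g\rangle)$.
\item If $F$ is a surface with $p_g=0$, then $Z(X)\cong\Tors (H_1(F)^g)\oplus\Tors H_1(F/\langle g\rangle)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Let $F$ be a very general K3 surface with a non symplectic involution $g$ whose invariant lattice has rank $11$ and discriminant group $(\ZZ/2)^{11}$; these exist by \cite{Nik}. Then $\rho=11$, the involution has fixed points, and $H_2(F)$ is a free $\ZZ[\langle g\rangle]$-module. So $X$ has $2K_X=0$ and torsion free homology, while $Z(X)\cong(\ZZ/2)^{11}$ by Lemma \ref{transc}.
\end{remark}

\section{Bagnera--de Franchis threefolds with $q=1$}

We first fix the notation for an arbitrary BdF threefold. Write $X=V/\Ga$, where $\Ga$ is a group of affine maps of $V=\CC^3$, and let $m=|G|$. Let $V_1$ be the subspace fixed by the linear action of $G$, and let $V_2$ be its invariant complement. Then $\dim V_1=q$.

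The group $\Ga$ acts on $V_1$ through a lattice $L$ of translations. The kernel $N$ of $\Ga\to L$ acts freely on $V_2$, and we call $\La_2\subset V_2$ its subgroup of translations. Thus
$$B=V_1/L,\qquad F=V_2/N,\qquad X=(V_1\times F)/L,$$
and $L$ acts on $F$ through a finite group. This description of the Albanese map is studied in general in \cite{BDN}.

In the rest of this section $q=1$. A generator $g$ of $G$ has eigenvalues $a,b\neq1$ on $V_2$, and $I$ is the order of $ab$. If $I>1$, then $h^{2,0}(X)=0$.

Since $a,b,\bar a,\bar b$ are the roots of an integral polynomial, either $a$ and $b$ have orders in $\{2,3,4,6\}$, or these four numbers are the primitive roots of unity of order $5$, $8$, $10$ or $12$. This gives the first three columns of Table \ref{table}.

The eigenvalues of $g$ on $H^2(V_2/\La_2,\CC)$ are $1,1,(ab)^{\pm1},(a/b)^{\pm1}$, and only those of order $I$ occur on the transcendental lattice. This gives the Picard numbers in the table, except when $a=-1\neq b$. In that case $V_2/\La_2$ is isogenous to the product of a fixed elliptic curve and a varying one, so $\rho=2$ for the very general member.

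\subsection{The fibre is an Abelian surface}
Assume $N=\La_2$. Then the linear part defines a surjection $L\to G$. Choose a positive basis $\delta,\gamma$ of $L$ with $\delta$ in its kernel, let $g$ be the image of $\gamma$, and take a fixed point of $\gamma$ as the origin of $F$.

Then $X$ has the form (\ref{bundle}), where $h$ is the translation by a point $t$ with $gt=t$. Let $n$ be the order of $t$. The quotient $F'=F/\langle t\rangle$ is an Abelian surface with $H_1(F')^g=0$, so that $H_2(M)=H_2(F')_g$.

\begin{lemma}\label{kernel}
The map $r_*\colon H_2(X)\to H_2(F')_g$ is surjective, and its kernel is contained in $\Alg(X)$.
\end{lemma}

\begin{proof}
Every affine map of $V_2$ with linear part $g$ has a fixed point. Hence $H_1(M)$ is generated by the loops $\ell_x$, where $x\in F'$ is fixed by $g$. The inverse image of such a loop is the image of a line $\CC\times\{\tilde x\}$, which is an elliptic curve. We conclude by Lemma \ref{gysin}.
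\end{proof}

When $t\neq0$, a curve in $F'$ need not lift to $X$. We show that its class does.

\begin{lemma}\label{lift}
If $X$ is very general and $I>1$, then $r_*\Alg(X)=i_*\Alg(F')$.
\end{lemma}

\begin{proof}
One inclusion is Proposition \ref{key}. Let $c\in\Alg(F')$. Pulling $c$ back to $F\subset X$ we see that
\begin{equation}\label{nc}
n\,i_*c\in r_*\Alg(X).
\end{equation}

\noindent\underline{1) $I<m$.} Let $X_0\to X$ be the covering given by the sublattice $\langle\delta,I\gamma\rangle$. Its canonical bundle is trivial. Since $g^I\neq1$ has determinant $1$, it has no eigenvalue $1$ on $V_2$. Hence Lemma \ref{kernel} and (\ref{nc}) apply to $X_0$, with the same $F'$. They show that the image of $c$ in $H_2(F')_{g^I}$ lifts to a class $z\in H_2(X_0)$, and that $nz$ is algebraic. By Theorem \ref{totaro}, $z$ is algebraic. Its push forward to $X$ maps to $i_*c$.

\noindent\underline{2) $I=m$.} Assume first that $c$ is $g$-invariant. Let $u\in H^1(M)$ be the class of the projection $M\to S^1$, and let $e$ be the Euler class of $r$. Since $e$ is torsion, it restricts to zero on $F'$. By the Wang sequence, $e$ lies in the image of the Gysin map $i_!\colon H^1(F')\to H^2(M)$. As $i^*u=0$, we get $u\cup e=0$. So there is a class $D\in H^2(X,\ZZ)$ whose integral along the fibres of $r$ is $u$.

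The Poincar\'e dual of $c$ is $g$-invariant, hence extends to a class $\tilde c\in H^2(M)$. Since $h^{2,0}(X)=0$, both $D$ and $r^*\tilde c$ are divisor classes. Their product is algebraic, and its integral along the fibres of $r$ is $u\cup\tilde c$, which is Poincar\'e dual to $\pm i_*c$. Thus $i_*c\in r_*\Alg(X)$.

Now look at the rows of Table \ref{table} with $I=m$. If $\rho=2$ or $a=b$, then $g$ acts trivially on $\Alg(F')$, and we are done. The only other row has $a$ of order $3$ and $b=-a$. There $g$ has three fixed points on $F$, so $n$ divides $3$; moreover $g^2$ acts trivially on $\Alg(F')$. Hence $2\,i_*c=i_*(c+gc)$ lies in $r_*\Alg(X)$ by the invariant case, and so does $3\,i_*c$ by (\ref{nc}).
\end{proof}

\begin{proposition}\label{q1}
If $X$ is very general, $F$ is Abelian and $I>1$, then $Q(X)\cong Q(F')_g$.
\end{proposition}

\begin{proof}
Combine Lemmas \ref{kernel} and \ref{lift}.
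\end{proof}

\subsection{The fibre is a bielliptic surface}

\begin{proposition}\label{biell}
If $N\neq\La_2$, then $I=4$, and $Z(X)\neq0$ for very general $X$.
\end{proposition}

\begin{proof}
Let $\nu\in N$ generate $N/\La_2$, a cyclic group of order $k>1$. Since $\nu$ has no fixed point on $V_2$, its linear part is trivial on an eigenline $W$ of $g$, say the one with eigenvalue $a$. Let $P\subset W$ be the projection of $\La_2$.

The map $\nu$ acts on $W$ as a translation. By freeness, the class $\sigma\in W/P$ of this translation has order $k$. The commutator of $\nu$ with a lift of $g$ lies in $\La_2$, so $(a-1)\sigma=0$. The kernel of $a-1$ on $W/P$ is $(\ZZ/2)^2$, $\ZZ/3$, $\ZZ/2$ or $0$, for $a$ of order $2$, $3$, $4$ or $6$ respectively. Hence $k$ is a prime and the order of $a$ is a power of $k$. Some power of $g$ has eigenvalue $1$ on $W$ and order $k$, so the order of $b$ is divisible by a higher power of $k$. This forces $k=2$, $a=-1$, and $b$ of order $4$. In particular $I=4$.

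Let $L'\subset L$ be the image of the translations in $\Ga$; it has index $2$. For a translation $x\in\Ga$ we have $(g-1)x\in\La_2$. So projection to $W$ defines a homomorphism $s\colon L'\to \frac12P/P$.

Choose a positive basis $\delta,\gamma$ of $L$ with $\delta\in L'$. If $\tilde\gamma\in\Ga$ lifts $\gamma$, then $\tilde\gamma^2$ acts trivially on $W$ and $\tilde\gamma^2\nu$ is a translation. Hence $s(2\gamma)=\sigma$. Replacing $\delta$ by $\delta+2\gamma$ if necessary, we may assume $s(\delta)\neq\sigma$.

An element of $\Ga$ over $j\delta$ which is not a translation acts on $W$ as a translation of class $\sigma+j\,s(\delta)\neq0$. So the group of automorphisms of $F$ generated by $\delta$ acts freely. The fundamental group of the quotient $F'$ is a torsion free extension of $\langle g^2\rangle\cong\ZZ/2$ by a lattice $\La'$, and
$$\Tors H_1(F')=\ker(g^2+1\,|\,\La')/(g^2-1)\La'=H^1(\ZZ/2,\La').$$
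The two eigenspaces of $g^2$ have equal rank, so the Herbrand quotient of $\La'$ is $1$. Since the extension does not split, $H^2(\ZZ/2,\La')\neq0$. Therefore $\Tors H_1(F')$ is a nontrivial $2$-group.

The element $\gamma$ acts on $F'$ with order dividing $4$, so $H_1(F')^\gamma\neq0$. By (\ref{wang}) and Lemma \ref{gysin} there is a class $z\in H_2(X)$ with $\partial r_*z\neq0$. It is a Hodge class because $h^{2,0}(X)=0$, and it is not algebraic by Proposition \ref{key}.
\end{proof}

\section{Bagnera--de Franchis threefolds with $q=2$}

Here $F=V_2/\La_2$ is an elliptic curve, and $g$ acts on $V_2$ by a root of unity $\zeta$ of order $I=m\in\{2,3,4,6\}$. Let $\Phi\subset F$ be the kernel of $\zeta-1$. It is $(\ZZ/2)^2$, $\ZZ/3$, $\ZZ/2$ or $0$ respectively. For $m\ne6$, let $p$ be the prime dividing $m$.

Lift $L\to G$ to a surjection $u\colon L\to\ZZ$, choose $\gamma\in L$ with $u(\gamma)=1$, and take a fixed point of $\gamma$ as the origin of $F$. Since $L$ is commutative, $\ell\in L$ acts on $F$ by
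$$x\mapsto\zeta^{u(\ell)}x+t(\ell),$$
where $t\colon L\to\Phi$ is a homomorphism with $t(\gamma)=0$.

Division by $\zeta-1$ gives a $g$-invariant surjection $\kappa\colon\La_2\to\Phi$, which identifies $\Phi$ with the coinvariants of $\La_2$. The commutator of $x\mapsto\zeta^jx+y$ and $x\mapsto\zeta^{j'}x+y'$ is the translation by $(\zeta^j-1)y'-(\zeta^{j'}-1)y$. So $\kappa$ maps the commutator of lifts of $\ell,\ell'\in L$ to
\begin{equation}\label{comm}
\ep(\ell\wedge\ell'):=u(\ell)t(\ell')-u(\ell')t(\ell).
\end{equation}
For $m=3,4$, this form $\ep=u\wedge t$ is the class defined in the Introduction. Note that $\ep=0$ if and only if $t=0$.

Let $\theta\in H_2(B)=\wedge^2L$ be Poincar\'e dual to $\omega$. In a suitable basis of $L$,
\begin{equation}\label{basis}
\omega=e_1^*\wedge f_1^*+d\,e_2^*\wedge f_2^*,\qquad\theta=d\,e_1\wedge f_1+e_2\wedge f_2.
\end{equation}
We view $\theta$ as an alternating form on $L^\vee$, and we write $\iota_\la\theta\in L$ for its contraction with $\la\in L^\vee$. The radical of $\theta$ modulo $p$ is $\langle e_1^*,f_1^*\rangle$ if $p\mid d$, and it is zero otherwise. Hence, for $m=3,4$:
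\begin{equation}\label{radical}
\ep\equiv\pm\omega \!\!\pmod p\iff p\mid d\ \text{ and }\ \langle u,t\rangle=\langle e_1^*,f_1^*\rangle\ \text{ in } L^\vee/p.
\end{equation}

Let $f$ be the class of $F$. We have $H_2(X,\QQ)\cong H_2(B,\QQ)\oplus\QQ f$. So, for very general $X$, a class $z$ is a Hodge class if and only if $\alpha_*z\in\ZZ\theta$.

\subsection{The second homology group}
The flat area form of $F$, of total area $1$, induces a closed form on $X$. Integrating it defines a homomorphism $v\colon H_2(X)\to\QQ$ with $v(f)=1$.

\begin{lemma}\label{homology}
The image of $\alpha_*\colon H_2(X)\to H_2(B)$ is $\ker\ep$. If $m=6$, then $\ker\alpha_*=\ZZ f$. If $m\in\{3,4\}$ and $t\neq0$, then $v$ maps $\ker\alpha_*$ isomorphically onto $\frac1p\ZZ$.
\end{lemma}

\begin{proof}
Let $L_0=\ker u$. Its inverse image in $\Ga$ is the lattice
$$\La_0=\{(\ell,y)\in L_0\times V_2\mid y \bmod\La_2=t(\ell)\}.$$
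The Wang sequence for $u$,
$$0\to(\wedge^2\La_0)_g\to H_2(X)\to\La_0^g\to0,$$
maps to the sequence $0\to\wedge^2L_0\to H_2(B)\xrightarrow{\iota_u}L_0\to0$. The left hand map is surjective. The right hand map is injective, with image $L_0\cap\ker t$. This proves the first assertion. It also shows that $\ker\alpha_*$ is generated by the classes $x\wedge\phi$, with $x\in\La_0$ and $\phi\in\La_2$.

Since $gx-x\in\La_2$, we have $x\wedge(\zeta-1)\phi\in\ZZ f$ in the coinvariants. For $m=6$ the number $\zeta-1$ is a unit, and we are done.

Let $m\in\{3,4\}$ and $t\neq0$. Choose a basis $\ell_1,\ell_2,\ell_3$ of $L_0$ with $t(\ell_1)=t(\ell_2)=0$. Choose a lift $x=(\ell_3,y)$ such that $\phi:=(\zeta-1)y$ generates $\La_2$ over $\ZZ[\zeta]$. For $j=1,2$ we have $\ell_j\wedge\phi=(g-1)(\ell_j\wedge x)$, so $\ell_j\wedge\La_2$ vanishes in the coinvariants. Hence $\ker\alpha_*/\ZZ f$ is generated by $x\wedge\phi$, and its order is at most $p$ because $\zeta-1$ divides $p$. Finally $v(x\wedge\phi)$ is the area of $y\wedge\zeta y$, which is $\pm1/p$.
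\end{proof}

\subsection{Construction of curves}

\begin{proposition}\label{holds}
Let $X$ be very general. Then $Z(X)=0$ in each of the following cases:
\begin{itemize}
\item[i)] $m=6$;
\item[ii)] $m\in\{3,4\}$ and $\ep(\theta)\neq0$;
\item[iii)] $m\in\{3,4\}$, $\ep\equiv\pm\omega\pmod p$ and $p^2\nmid d$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $z\mapsto(z,0)$ induces a morphism over $B$ from the Abelian surface $B_t:=V_1/\ker t$ to $X$. All Hodge classes on $B_t$ are algebraic.

In case i) we have $B_t=B$, and the assertion follows from Lemma \ref{homology}. In case ii) the Hodge classes of $X$ map into $p\ZZ\theta$, and $p\theta$ comes from $B_t$. In case iii) the class $\theta$ itself lies in $\wedge^2\ker t$, by (\ref{basis}) and (\ref{radical}). So in both cases it remains to find an algebraic class $z$ with $\alpha_*z=0$ and $v(z)\notin\ZZ$.

\noindent\underline{Case ii).} Let $C\subset B$ be a smooth curve of class $5\theta$, and let $S:=\alpha^{-1}(C)$. For $y\in H_2(S)$ we have $\alpha_*y=5(y\cdot f)\theta\in\ker\ep$, so $p$ divides $y\cdot f$. The intersection form of $S$ is unimodular. Hence there is a class $z\in H_2(S)$ with $pz=f$ modulo torsion. It is algebraic by the Lefschetz $(1,1)$ theorem, and it has $\alpha_*z=0$ and $v(z)=1/p$.

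Observe that this construction of $z$ works also for $m=2$, whenever $\ep(\theta)\ne0$.

\noindent\underline{Case iii), $m=3$.} The central extension with class $\ep$ splits when pulled back to $\Ga$. So $\alpha^*\ep=0$ in $H^2(X,\FF_3)$, and $\alpha^*\omega=3D$ for a class $D\in H^2(X,\ZZ)$, necessarily a divisor class. The curve class $D^2$ is rationally equal to $\frac{2d}9f$, and $9\nmid d$.

\noindent\underline{Case iii), $m=4$.} Let $L':=u^{-1}(2\ZZ)$ and $X':=(V_1\times F)/L'$. This double cover of $X$ is a BdF threefold with $m=2$, and its form (\ref{comm}) is $\ep'=\frac u2\wedge t$. By (\ref{radical}) we have $\theta\in\wedge^2L'$, and $t$ vanishes on $e_2,f_2$. Therefore
$$\ep'(\theta)=t\big(\tfrac12\iota_u\theta\big)=\tfrac d2\,\ep(e_1\wedge f_1)\neq0.$$
The construction of case ii) gives an algebraic class on $X'$ which is rationally equal to $f/2$. We push it forward to $X$.
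\end{proof}

\subsection{Obstructions}
Assume now $m\neq6$. For a primitive $\la\in L^\vee$, let $\delta_\la$ be a primitive vector of $L$ proportional to $\iota_\la\theta$. Equivalently, $\omega(\delta_\la,\cdot)$ is proportional to $\la$.

\begin{definition}
We say that $\la$ is \emph{admissible} if $u(\delta_\la)\equiv0\pmod m$.
\end{definition}

Let $\Ga_\la\subset\Ga$ be the inverse image of $\ker\la$, and let $\partial_\la\colon H_2(X)\to H_1(\Ga_\la)$ be the boundary map in the Wang sequence of $\la\colon X\to S^1$.

\begin{lemma}\label{obstr}
Let $X$ be very general, let $\la$ be admissible, and let $n$ be the order of $t(\delta_\la)$. If $z\in\Alg(X)$, then $\partial_\la z$ is a multiple of the class of the translation $(n\delta_\la,0)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_\la$ and choose $\ell\in L$ with $\la(\ell)=1$. The real plane $P$ spanned by $\delta$ and $\ell$ is symplectic for $\omega$, and $\la$ vanishes on $\RR\delta\oplus P^\perp$.

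By Remark \ref{spec}, $z$ is algebraic for every complex structure on $V_1$ polarized by $\omega$. We choose one which preserves $P$ and $P^\perp$ and is very general on $P$. Then $X$ is a bundle of the form (\ref{bundle}) over the elliptic curve $V_1/(P^\perp+L)$. Its fibre and its monodromy do not depend on the complex structure of $P$.

We apply Proposition \ref{key} to the map $r\colon X\to M$ which collapses the direction $\RR\delta$. Since $\delta$ acts on $F$ as a translation of order $n$, the circle $\RR\delta/n\ZZ\delta$ acts freely on $X$, with quotient $M$. The projection $M\to S^1$ is given by $\pm\la$, and its fibre has fundamental group $\Ga_\la/\langle(n\delta,0)\rangle$. The class $r_*z$ comes from this fibre, so its Wang boundary vanishes. The lemma follows by naturality.
\end{proof}

\begin{corollary}\label{tests}
Let $X$ be very general and let $\la$ be admissible. Then $Z(X)\neq0$ if one of the following holds:
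\begin{itemize}
\item[(A)] $u$ and $\la$ are independent modulo $p$, and $\psi\circ t$ lies in their span for some nonzero homomorphism $\psi\colon\Phi\to\FF_p$;
\item[(B)] $\ep(\theta)=0$ and $t(\iota_\la\theta)\neq0$.
\end{itemize}
\end{corollary}

\begin{proof}
(A) Choose $x\in\La_0$ with $j:=\la(x)$ positive and prime to $p$, and choose $\phi\in\La_2$ with $\psi\kappa(\phi)\neq0$. The class $z=x\wedge\phi$ has $\alpha_*z=0$, so it is a Hodge class.

Up to sign, $\partial_\la z$ is a sum of $j$ conjugates of $\phi$. It lies in the subgroup $\La_2/[\Ga_\la,\Ga_\la]$ of $H_1(\Ga_\la)$. On $\ker\la$ the form $\psi\circ t$ is a multiple of $u$, so $\psi\kappa$ vanishes on $[\Ga_\la,\Ga_\la]$ by (\ref{comm}). Since $\psi\kappa(\partial_\la z)=\pm j\,\psi\kappa(\phi)$, we get $\partial_\la z\neq0$. But $\partial_\la z$ projects to zero in $L$, so it is not a multiple of $(n\delta_\la,0)$.

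(B) By Lemma \ref{homology} there is a Hodge class $z$ with $\alpha_*z=\theta$. The projection of $\partial_\la z$ to $L$ is $\pm\iota_\la\theta$. This is not a multiple of $n\delta_\la$, because $t(n\delta_\la)=0$.
\end{proof}

\begin{proposition}\label{fails}
Let $X$ be very general. Then $Z(X)\neq0$ in each of the following cases:
\begin{itemize}
\item[i)] $m=2$;
\item[ii)] $m\in\{3,4\}$, $\ep(\theta)=0$ and $\ep\not\equiv\pm\omega\pmod p$;
\item[iii)] $m\in\{3,4\}$, $\ep\equiv\pm\omega\pmod p$ and $pm\mid d$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $\psi\circ t=0$ for some $\psi\ne0$. The lattice of all $\la$ with $\theta(u,\la)=0$ is saturated of rank $3$. So it contains a primitive $\la$ which is independent of $u$ modulo $p$. This $\la$ has $u(\delta_\la)=0$, and (A) applies. From now on $t$ is surjective, so that $u$ and $\psi\circ t$ are independent for all $\psi\neq0$.

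\noindent\underline{Cases i) and ii).} We claim that there is $\psi\neq0$ such that $s:=\psi\circ t$ satisfies $\theta(u,s)=0$ and $\langle u,s\rangle$ is not the radical of $\theta$ modulo $p$. In case ii) this is the assumption, by (\ref{radical}). In case i) the forms $\psi\circ t$ fill a plane which does not contain $u$. If $u$ is not in the radical, take any nonzero $s$ in this plane orthogonal to $u$. If $u$ is in the radical, take any $s$ in this plane outside the radical.

One of $s$ and $s+u$ is not in the radical. Let $\la$ be a primitive lift of it. Then $\iota_\la\theta=c\,\delta_\la$ with $c$ prime to $p$. So $\la$ is admissible as soon as $\theta(u,\la)\equiv0\pmod m$, and then (A) applies. This congruence holds if $m=p$. We are left with $m=4$ and $\theta(u,\la)\equiv2\pmod4$.

If $\iota_u\theta\notin2L$, choose $\mu\in L^\vee$ with $\theta(u,\mu)$ odd, and replace $\la$ by the primitive part of $\la+2\mu$. Then again (A) applies.

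If $\iota_u\theta=2y$, then $\la(y)$ is odd, while $\la(\iota_\la\theta)=0$. So $y$ and $\iota_\la\theta$ are independent modulo $2$. Choose a primitive $\la'$ which is even on $y$ and odd on $\iota_\la\theta$. Then $\theta(u,\la')\equiv0\pmod4$ and $\theta(\la,\la')$ is odd. Hence $\la'$ is admissible and $t(\iota_{\la'}\theta)\neq0$, so (B) applies.

\noindent\underline{Case iii).} Write $\omega_j=e_j^*\wedge f_j^*$ and identify $\Phi$ with $\FF_p$. By (\ref{radical}) there is a primitive $y_1\in\langle e_1,f_1\rangle$ with $\omega_1(y_1,\cdot)\equiv t\pmod p$. Choose a primitive $y_2\in\langle e_2,f_2\rangle$ with $u(y_2)=0$, and set
$$\delta:=\tfrac dp\,y_1+y_2,\qquad\la:=\omega_1(y_1,\cdot)+p\,\omega_2(y_2,\cdot).$$
Both are primitive and $\omega(\delta,\cdot)=\frac dp\la$, so $\delta=\pm\delta_\la$. Since $m$ divides $d/p$, the form $\la$ is admissible. Since $\la\equiv t\pmod p$, (A) applies.
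\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Main Theorem 1]
The first assertion follows from Theorem \ref{cyc} and Lemma \ref{armstrong}. They also give
$$Q(X_\tau)\cong H_2(M)/i_*\Alg(F)\ \oplus\ H_1(F/\langle g\rangle),$$
and we conclude by (\ref{tors}).
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
The case $I=1$ is Theorem \ref{totaro}, so let $I>1$.

Assume $q=1$. If $F$ is Abelian, then $F'$ is isogenous to $F$, and assertions (1) and (2) follow from Proposition \ref{q1} and Lemma \ref{transc}. Otherwise they follow from Proposition \ref{biell}.

Assume $q=2$. Assertion (1) is Proposition \ref{holds} i), and assertion (3) is Proposition \ref{fails} i). For (4), observe that $\ep\cup\omega=\ep(\theta)$. The two stated conditions are sufficient by Proposition \ref{holds} ii) and iii). If neither holds, then $\ep(\theta)=0$, and either $\ep\not\equiv\pm\omega$, or $\ep\equiv\pm\omega$ and $p^2\mid d$. In the latter case $pm\mid d$, since for $m=4$ we have excluded $d\equiv4\pmod8$. So Proposition \ref{fails} ii) or iii) applies.
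\end{proof}

\appendix
\section{Table}

\begin{table}[!h]
\begin{tabular}{c|c|c|c|c}
orders of $a,b$ & $m$ & $I$ & $\rho(F)$ & $Z(X)$\\
\hline
$3,3$ \ $(b=a)$ & 3 & 3 & 4 & $\ZZ/3$\\
$4,4$ \ $(b=a)$ & 4 & 2 & 4 & $(\ZZ/2)^2$\\
$6,6$ \ $(b=a)$ & 6 & 3 & 4 & $\ZZ/3$\\
\hline
$2,3$ & 6 & 6 & 2 & $0$\\
$2,4$ & 4 & 4 & 2 & $(\ZZ/2)^2$\\
$2,6$ & 6 & 3 & 2 & $(\ZZ/3)^2$\\
$3,4$ & 12 & 12 & 2 & $0$\\
$3,6$ \ $(b=-a)$ & 6 & 6 & 4 & $0$\\
$3,6$ \ $(b=-\bar a)$ & 6 & 2 & 4 & $(\ZZ/2)^2$\\
$4,6$ & 12 & 12 & 2 & $0$\\
\hline
$5,5$ & 5 & 5 & 2 & $\ZZ/5$\\
$8,8$ \ $(b=a^3)$ & 8 & 2 & 4 & $(\ZZ/2)^2$\\
$8,8$ \ $(b=a^5)$ & 8 & 4 & 4 & $\ZZ/2$\\
$10,10$ & 10 & 5 & 2 & $\ZZ/5$\\
$12,12$ \ $(b=a^5)$ & 12 & 2 & 4 & $(\ZZ/2)^2$\\
$12,12$ \ $(b=a^7)$ & 12 & 3 & 4 & $\ZZ/3$\\
\end{tabular}
\vspace{.2cm}
\caption{Very general BdF threefolds with $q=1$, $I>1$ and Abelian Albanese fibre.}\label{table}
\end{table}

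\end{document}
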